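\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\newcommand{\SL}{{\text {\rm SL}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Nonnegativity of Modular Forms Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
For every even weight $k \geq 2$, we show that there is a level $N$ for which no algorithm decides whether a form in $M_{k}(\Gamma_{1}(N))$ with integer Fourier coefficients has only nonnegative coefficients. More generally, every bounded set cut out by a recursively enumerable family of rational linear inequalities is a slice of the cone of nonnegative forms of weight $k$ and some level. We deduce that linear inequalities among the representation numbers of positive-definite quaternary quadratic forms are undecidable.
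\end{abstract}

\section{Introduction}

A power series can be the generating function of a counting problem only if its coefficients are nonnegative integers. Suppose that the series is a holomorphic modular form
\[
  f(z) = \sum_{n=0}^{\infty} a(n) q^{n} \in M_{k}(\Gamma_{1}(N)), \quad q = e^{2 \pi \ii z}.
\]
Then $f$ is determined by the $a(n)$ with $n \leq \frac{k}{12} [\SL_{2}(\Z) : \Gamma_{1}(N)]$, and by Sturm's theorem \cite{Sturm} congruences can be tested in the same range. In this paper we ask whether nonnegativity can also be tested by a finite computation, and we show that it cannot.

In level one such a test exists. Write $\mathcal{N}(f)$ for the index of the first negative coefficient of $f$, with $\mathcal{N}(f) = \infty$ if there is none. For $k \geq 12$ divisible by $4$, Jenkins and Rouse \cite{JenkinsRouse} proved that $\mathcal{N}(f)$ is either infinite or at most $\frac{1}{7316} k^{4} (\log k + \log \log k)^{2}$. They also proved that the nonnegative forms with constant term $1$ make up a bounded polytope with finitely many faces. They proposed the study of higher levels, with theta series among the intended applications, and they observed that the finite values of $\mathcal{N}(f)$ are unbounded on $M_{2}(\Gamma_{0}(22))$.

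That example leaves room for a bound which depends on $f$, and a computable bound of this kind is all that an algorithm needs. For cusp forms, bounds depending only on $k$ and $N$ are known; see He and Zhao \cite{HeZhao} and Cho, Jin and Lim \cite{ChoJinLim}. For other forms, the standard approach is to show that the Eisenstein part eventually dominates the cuspidal part. Cohn and Triantafillou \cite{CohnTriantafillou} use a test of this type in their work on sphere packing, and they point out that it can be inconclusive. Our main result shows that no test works for all modular forms.

Recall that a set is \emph{recursively enumerable} if some algorithm lists its elements. A form with integer coefficients is given to an algorithm by its coefficients up to the Sturm bound.

\begin{thm}
\label{undecidable}
Let $k \geq 2$ be even, and let $W$ be a recursively enumerable set of positive integers. There are a level $N$ and forms $f_{0}, f_{1}, f_{2} \in M_{k}(\Gamma_{1}(N))$ with integer coefficients such that, for every positive integer $j$, the form
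\[
  j^{2} f_{0} + j f_{1} + f_{2}
\]
has infinitely many negative coefficients if $j \in W$, and has only positive coefficients if $j \notin W$. In particular, there is an $N$ for which no algorithm decides whether a form in $M_{k}(\Gamma_{1}(N))$ with integer coefficients has only nonnegative coefficients.
\end{thm}

In such a space, the finite values of $\mathcal{N}(f)$ are not bounded by any computable function of the initial coefficients of $f$. Strict positivity is also undecidable there, as is nonnegativity of all but finitely many coefficients.

Theorem~\ref{undecidable} follows from a description of the sets that take the place of the Jenkins--Rouse polytope in higher level. Call a convex set $K \subseteq \R^{h}$ \emph{effectively closed} if there is a recursively enumerable set $\mathcal{R} \subseteq \Z^{h+1}$ with
\begin{equation}
\label{Kdef}
  K = \{ t \in \R^{h} : v_{0} + v_{1} t_{1} + \cdots + v_{h} t_{h} \geq 0 \text{ for all } v \in \mathcal{R} \}.
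\end{equation}
Examples include the unit ball, the set of positive semidefinite matrices of trace at most $1$, and certain intervals with a noncomputable endpoint. Because Fourier coefficients can be computed, every rational slice of the cone of nonnegative forms is effectively closed. For bounded slices there is no other restriction.

\begin{thm}
\label{universal}
Let $k \geq 2$ be even, and let $K \subseteq \R^{h}$ be bounded and convex. Then $K$ is effectively closed if and only if there are a level $N$ and forms $f_{0}, \ldots, f_{h} \in M_{k}(\Gamma_{1}(N))$ with integer coefficients such that
\[
  K = \{ t \in \R^{h} : f_{0} + t_{1} f_{1} + \cdots + t_{h} f_{h} \text{ has only nonnegative coefficients} \}.
\]
The forms may be chosen so that $f_{0} + t_{1} f_{1} + \cdots + t_{h} f_{h}$ always has constant term $1$, has only positive coefficients for $t \in K$, and has infinitely many negative coefficients for $t \notin K$.
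\end{thm}

The same behavior occurs among theta series. If $Q$ is a positive-definite integer-valued quadratic form, let $r_{Q}(n)$ be the number of integer solutions of $Q(\vec{x}) = n$, and let $\theta_{Q} = \sum r_{Q}(n) q^{n}$.

\begin{thm}
\label{quadratic}
The forms in Theorems~\ref{undecidable} and~\ref{universal} may be chosen to be rational linear combinations of theta series $\theta_{Q}$ of quadratic forms in $2k$ variables. In particular, there are fixed positive-definite quaternary forms $Q_{1}, \ldots, Q_{g}$ for which no algorithm decides, given $(c_{1}, \ldots, c_{g}) \in \Z^{g}$, whether
\[
  c_{1} r_{Q_{1}}(n) + \cdots + c_{g} r_{Q_{g}}(n) \geq 0 \text{ for all } n.
\]
\end{thm}

We prove these results by reduction from Hilbert's tenth problem. Ioannidis and Ramakrishnan \cite{IR} and Hatami and Norin \cite{HatamiNorin} used such reductions for linear inequalities among homomorphism counts, where a product of counts is again a count. No such operation is available for the coefficients of forms of a fixed weight, and our task is to find a substitute.

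The substitute comes from an almost exact cancellation between an Eisenstein series and a cusp form with complex multiplication. Suppose that $k = 2$ and $n = Xp$, where $X$ is composed of primes dividing the level and $p \equiv 1 \pmod{4}$ is prime. One can arrange for the $n$th coefficient of a form to be
\[
  X + p - 2 \sqrt{Xp} \cos \phi = (\sqrt{X} - \sqrt{p})^{2} + 2 \sqrt{Xp} \, (1 - \cos \phi),
\]
where $\phi$ is the argument of a Gaussian integer of norm $n$. This is small compared with $\sqrt{n}$ only if $X$ is an approximate copy of $p$. We construct a form $H$ with nonnegative coefficients whose $n$th coefficient is small only if $n$ encodes primes $p_{1}, \ldots, p_{s}$ together with many approximate copies of each. At these $n$, further Eisenstein series multiply the copies together and produce any prescribed polynomial in the $p_{i}$. At all other $n$, a large multiple of $H$ keeps the coefficient positive. The three primes theorem then converts prime variables into integer variables.

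High powers of a prime dividing the level are already used to weaken the Eisenstein part in the level $22$ example of \cite{JenkinsRouse}. Our use of Kronecker's approximation theorem is familiar from positivity problems for linear recurrences. There the outcome is different: Ouaknine and Worrell \cite{OuaknineWorrell} showed that eventual nonnegativity is decidable for recurrences without repeated roots, and a recent preprint \cite{SimpleLRS} announces the same for nonnegativity. Karimov, Nieuwveld and Ouaknine \cite{KNO} have obtained undecidability results involving Ramanujan's $\tau$-function, but these concern full first-order theories.

\begin{rem}
The construction behind Theorems~\ref{undecidable} and~\ref{universal} is effective. Since the Riemann hypothesis is equivalent to the insolubility of a specific Diophantine equation \cite{DMR}, one can in principle write down a form of weight $2$ whose coefficients are nonnegative if and only if the Riemann hypothesis is true. The levels we obtain are enormous. Our forms are sums of forms with several different real characters, and we do not know whether Theorem~\ref{undecidable} holds for $\Gamma_{0}(N)$ with trivial character, or in odd weight.
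\end{rem}

The paper is organized in the following way. Section~\ref{back} collects notation and known results. We define the building blocks of our forms in Section~\ref{blocks} and construct $H$ in Section~\ref{small}. Theorems~\ref{undecidable} and~\ref{universal} are proved in Section~\ref{encoding}, and Theorem~\ref{quadratic} is proved in Section~\ref{theta}.

\section{Background}
\label{back}

Throughout, $k \geq 2$ is even and $w = k-1$. For $f = \sum a(n) q^{n}$, a positive integer $M$, and a Dirichlet character $\psi$, we write
\[
  f | V_{M} = \sum a(n) q^{Mn}, \quad f | U_{M} = \sum a(Mn) q^{n}, \quad f \otimes \psi = \sum \psi(n) a(n) q^{n}.
\]
We call $f \otimes \psi$ a \emph{real twist} if $\psi$ is real-valued. Here $\psi$ need not be primitive, and it may be the principal character $\mathbf{1}_{M}$ modulo $M$. Both $V_{M}$ and real twists modulo $M$ map $M_{k}(\Gamma_{0}(N), \chi)$ into $M_{k}(\Gamma_{0}(NM^{2}), \chi)$. We put $\theta(z) = \sum_{x \in \Z} q^{x^{2}}$. The form $\theta^{2k} \in M_{k}(\Gamma_{0}(4))$ has only positive coefficients, by the four squares theorem.

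A Gaussian integer $\alpha$ is \emph{primary} if $\alpha \equiv 1 \pmod{2+2\ii}$. Products and conjugates of primary elements are primary, and every ideal of odd norm has exactly one primary generator. Hence for odd $m$, the number of primary elements of norm $m$ is
\[
  R(m) = \sum_{\delta \mid m} \chi_{-4}(\delta) \leq \tau(m),
\]
where $\tau(m)$ denotes the number of divisors of $m$.

Let $s$ be a positive integer and put $I = \{1, \ldots, s\}$. Let $\ell_{1}, \ldots, \ell_{s}$ be the first $s$ primes that exceed $5$ and are congruent to $1$ modulo $4$. Fix integers $\iota_{i}$ with $\iota_{i}^{2} \equiv -1 \pmod{\ell_{i}}$, and extend the Legendre symbol modulo $\ell_{i}$ to $\Z[\ii]$ by
\[
  \chi_{i}(x + y\ii) = \left(\frac{x + y \iota_{i}}{\ell_{i}}\right).
\]
Then $\chi_{i}$ is multiplicative, $\chi_{i}(-1) = 1$, and
\begin{equation}
\label{conj}
  \chi_{i}(\alpha) \chi_{i}(\overline{\alpha}) = \chi_{i}(|\alpha|^{2}).
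\end{equation}
For $S \subseteq I$, put $\chi_{S} = \prod_{i \in S} \chi_{i}$ and $\ell_{S} = \prod_{i \in S} \ell_{i}$.

Let $D$ be any positive multiple of $4 \ell_{I}$. The choice of $D$ matters only in Section~\ref{theta}. The \emph{type} of a positive integer $\delta$ coprime to $D$ is the set $\{ i \in I : \chi_{i}(\delta) = -1 \}$. The type of a product is the symmetric difference of the types of the factors. We let $\PP_{i}$ be the set of primes $p \equiv 1 \pmod{4}$ that do not divide $D$ and have type $\{i\}$. It is infinite by Dirichlet's theorem.

For $S \subseteq I$, define
\[
  G_{S} = \sum_{(n,D) = 1} \Big( \sum_{de = n} \chi_{S}(e) d^{w} \Big) q^{n}, \qquad
  \Theta_{S} = \sum_{\substack{\alpha \text{ primary} \\ (|\alpha|^{2}, D) = 1}} \chi_{S}(\alpha) \alpha^{w} q^{|\alpha|^{2}}.
\]
The series $G_{S}$ is the twist by $\mathbf{1}_{D}$ of a classical Eisenstein series \cite[Theorem 4.7.1]{Miyake}. When $k = 2$ and $S = \emptyset$, the series to be twisted is $\sum_{n \text{ odd}} \sigma_{1}(n) q^{n} \in M_{2}(\Gamma_{0}(4))$. The series $\Theta_{S}$ is the cusp form attached to the Hecke character modulo $D$ that sends $(\alpha)$ to $\chi_{S}(\alpha) \alpha^{w}$ for primary $\alpha$ \cite[Theorem 4.8.2]{Miyake}. The primary generator of $(a)$ for odd $a \in \Z$ is $\chi_{-4}(a) a$, so the character of $\Theta_{S}$ is $\chi_{-4}^{1+w} \chi_{S} = \chi_{S}$. Thus $G_{S}$ and $\Theta_{S}$ lie in $M_{k}(\Gamma_{0}(N), \chi_{S})$ for some power $N$ of $D$. Both are eigenforms of the Hecke operators $T_{n}$ with $(n,D) = 1$.

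Let $\WW$ be the smallest complex vector space of $q$-series that contains $\theta^{2k}$ and all the $G_{S}$ and $\Theta_{S}$, and is stable under the operators $V_{M}$ and real twists. Every finite subset of $\WW$ lies in $M_{k}(\Gamma_{1}(N))$ for some $N$. The forms in our theorems will belong to $\WW$.

We will use two consequences of Kronecker's theorem. Let $u$ and $u'$ be distinct primes. First, for every $a_{0}$ the numbers $a \log u - a' \log u'$ with integers $a, a' \geq a_{0}$ are dense in $\R$. Second, the quotient of consecutive elements of $\{ u^{a} u'^{a'} : a, a' \geq 1 \}$ tends to $1$.

Next we state the theorem of Davis, Putnam, Robinson and Matiyasevich (see \cite{Davis}), and Vinogradov's theorem for primes in progressions (see \cite{Ayoub}).

\begin{thm}
\label{DPRM}
If $\mathcal{R} \subseteq \Z^{h+1}$ is recursively enumerable, then there are an integer $h'$ and a polynomial $P$ with integer coefficients such that
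\[
  \mathcal{R} = \{ v \in \Z^{h+1} : P(v,x) = 0 \text{ for some } x \in \Z^{h'} \}.
\]
\end{thm}

\begin{thm}
\label{threeprimes}
Let $b_{1}, b_{2}, b_{3}$ be coprime to $M$. Every sufficiently large odd integer congruent to $b_{1} + b_{2} + b_{3}$ modulo $M$ is a sum of three primes that are congruent to $b_{1}$, $b_{2}$ and $b_{3}$ modulo $M$.
\end{thm}

\begin{lemma}
\label{onto}
Let $i_{1}, \ldots, i_{4} \in I$. As $p_{a}$ ranges over $\PP_{i_{a}}$ for $1 \leq a \leq 4$, the set of values of $(p_{1} + p_{2} + p_{3} - 3p_{4})/4$ is exactly $\Z$.
\end{lemma}
\begin{proof}
The values are integers because $p_{a} \equiv 1 \pmod{4}$. Given $x \in \Z$, we may take $p_{4}$ as large as we wish, so it is enough to write every large $n \equiv 3 \pmod{4}$ as $p_{1} + p_{2} + p_{3}$. Membership in $\PP_{i}$ is defined by congruences modulo $4$ and modulo the odd primes $\ell \mid D$. These allow $(\ell-1)/2$ classes if $\ell$ is one of the $\ell_{j} \geq 13$, and $\ell-1$ classes otherwise. By the Cauchy--Davenport theorem, three sets of $c$ classes modulo $\ell$ have a sumset of size at least $\min(\ell, 3c-2)$, which is $\ell$ in both cases. The Chinese remainder theorem and Theorem~\ref{threeprimes} complete the proof.
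\end{proof}

\section{Sums over restricted factorizations}
\label{blocks}

In this section, we define Eisenstein series $E_{\sigma}$ and a cusp form $\Theta$. They depend on two further parameters, an integer $r \geq s$ and an odd integer $J > w$.

A \emph{slot} is a pair $c = (i,j)$ with $1 \leq i \leq r$ and $0 \leq j \leq J$. Row $i$ of this array will represent one variable, whose value is held in column $0$ and copied in columns $1, \ldots, J$. The slots other than $(1,0), \ldots, (s,0)$ are called \emph{prime slots}.

To each prime slot $c$ we attach two primes $u_{c}$ and $u'_{c}$. We take all of these primes to be distinct, coprime to $D$, congruent to $3$ modulo $4$, and congruent to $1$ modulo $\ell_{I}$. We also choose Gaussian integers $\omega_{1}, \ldots, \omega_{s} \equiv 1 \pmod{D}$ whose norms are distinct rational primes. These exist by the Chebotarev density theorem, and they are primary. For each prime slot, put
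\[
  (A_{c}, B_{c}) = \begin{cases}
    (u_{c} u'_{c}, \, 1) & \text{ if } c = (i,0) \text{ with } i > s,\\
    (|\omega_{1} \cdots \omega_{s}|^{2} u_{c}, \, u'_{c}) & \text{ if } c = (1,1),\\
    (u_{c}, \, u'_{c}) & \text{ otherwise,}
  \end{cases}
\]
and let $L = \prod_{c} A_{c} B_{c}$. Every prime dividing $L$ has empty type.

Call a positive integer $n$ \emph{admissible} if it is divisible by $L$, is coprime to $D$, and has type $I$. We write $n_{A}$ for the largest divisor of $n$ composed of primes dividing $A$. For admissible $n$ we always use the notation
\[
  m = n/n_{L}, \qquad z_{c} = w \log (n_{A_{c}}/n_{B_{c}}).
\]
Note that $m$ has type $I$. We denote the normalized coefficients of a form $f = \sum a(n) q^{n}$ by
\[
  f[n] = a(n) / n^{w/2}.
\]

A \emph{pattern} $\sigma$ assigns a sign $\sigma_{c} = \pm 1$ to each slot. A factorization $n = de$ of an admissible integer \emph{has pattern $\sigma$} if $\chi_{i}(e) = \sigma_{i,0}$ for $i \in I$ and, for each prime slot $c$,
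\[
  (A_{c}, e) = (B_{c}, d) = 1 \text{ if } \sigma_{c} = 1, \qquad
  (A_{c}, d) = (B_{c}, e) = 1 \text{ if } \sigma_{c} = -1.
\]
A primary Gaussian integer $\alpha$ of admissible norm is \emph{oriented} if, for each $i \in I$,
\[
  \overline{\omega}_{i} \nmid \alpha \text{ if } \chi_{i}(\alpha) = 1, \qquad
  \omega_{i} \nmid \alpha \text{ if } \chi_{i}(\alpha) = -1.
\]
We define
\[
  E_{\sigma} = \sum_{n \text{ admissible}} \ \sum_{\substack{de = n \\ \text{of pattern } \sigma}} d^{w} q^{n}, \qquad
  \Theta = \sum_{\alpha \text{ oriented}} \alpha^{w} q^{|\alpha|^{2}}.
\]
We also let $F$ be the series obtained from $\theta^{2k}$ by deleting the terms with admissible exponent.

\begin{lemma}
\label{modular}
The series $E_{\sigma}$, $\Theta$ and $F$ belong to $\WW$ and have integer coefficients.
\end{lemma}
\begin{proof}
The indicator function of the admissible integers is
\[
  \mathbf{1}_{D}(n) \prod_{i \in I} \frac{1 - \chi_{i}(n)}{2} \prod_{p \mid L} (1 - \mathbf{1}_{p}(n)),
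\]
which is a linear combination of real characters. Restriction to admissible exponents therefore preserves $\WW$. In particular $F \in \WW$.

For $E_{\sigma}$, detect the conditions on $\chi_{i}(e)$ by expanding $\prod_{i \in I} \frac{1}{2}(1 + \sigma_{i,0} \chi_{i}(e))$, and detect the coprimality conditions by M\"obius inversion. This expresses $E_{\sigma}$ as the restriction to admissible exponents of a linear combination of the series
\[
  \sum_{\substack{(de, D) = 1 \\ a \mid d, \ a' \mid e}} \chi_{S}(e) d^{w} q^{de} = a^{w} \, G_{S} | V_{aa'}, \qquad a, a' \mid L.
\]
For $\Theta$, split the sum according to the values of the $\chi_{i}(\alpha)$ and argue in the same way. The series that now appear are $\gamma^{w} \, \Theta_{S} | V_{|\gamma|^{2}}$, where $\gamma$ is a product of some of the $\omega_{i}$ and $\overline{\omega}_{i}$.

Finally, \eqref{conj} gives $\chi_{i}(\overline{\alpha}) = -\chi_{i}(\alpha)$ when $\alpha$ has admissible norm. Hence the conjugate of an oriented element is oriented, and $\Theta$ has integer coefficients. Integrality is clear for $E_{\sigma}$ and $F$.
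\end{proof}

Let $S(\sigma) = \{ i \in I : \sigma_{i,0} = 1 \}$. In a factorization of pattern $\sigma$, the parts of $d$ and $e$ composed of primes dividing $L$ are determined by $\sigma$. Also $\chi_{i}(d) = -\chi_{i}(e)$. So these factorizations correspond bijectively to the divisors $\delta = \gcd(d,m)$ of $m$ of type $S(\sigma)$. Since $d^{w}/n^{w/2} = (d/e)^{w/2}$, we obtain
\begin{equation}
\label{Ecoeff}
  E_{\sigma}[n] = \sum_{\substack{\delta \mid m \\ \delta \text{ of type } S(\sigma)}} \exp \lambda(\sigma, \delta), \qquad
  \lambda(\sigma, \delta) = \frac{w}{2} \log \frac{\delta^{2}}{m} + \frac{1}{2} \sum_{c} \sigma_{c} z_{c},
\end{equation}
where $c$ runs over the prime slots. The next lemma gives the corresponding information for $\Theta$.

\begin{lemma}
\label{Thetacoeff}
Let $n$ be admissible, and write $n = m n_{1} \prod_{i \in I} |\omega_{i}|^{2a_{i}}$, where $n_{1}$ is composed of the primes $u_{c}$ and $u'_{c}$. Then $|\Theta[n]| \leq R(m)$. If $n_{1}$ is a fourth power and $m = p_{1} \cdots p_{s}$ with $p_{i} \in \PP_{i}$, then
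\[
  \Theta[n] = \prod_{i \in I} 2 \cos \left( w \arg (\varpi_{i} \omega_{i}^{a_{i}}) \right),
\]
where the $\varpi_{i}$ are Gaussian integers of norm $p_{i}$ that depend only on $m$.
\end{lemma}
\begin{proof}
The primes dividing $n_{1}$ are inert in $\Z[\ii]$, so $\Theta[n] = 0$ unless $n_{1}$ is a square. Suppose it is, and choose the sign for which $\pm \sqrt{n_{1}}$ is primary. Every $\chi_{i}$ takes the value $1$ at $\pm \sqrt{n_{1}}$, at the $\omega_{j}$, and at the $\overline{\omega}_{j}$. The oriented elements of norm $n$ are therefore exactly the numbers
\[
  \pm \sqrt{n_{1}} \, \beta \prod_{\chi_{i}(\beta) = 1} \omega_{i}^{a_{i}} \prod_{\chi_{i}(\beta) = -1} \overline{\omega}_{i}^{\, a_{i}},
\]
where $\beta$ is primary of norm $m$. There are $R(m)$ of them, which proves the bound.

In the second situation $\sqrt{n_{1}}$ is an odd square, so the sign is $+$. Each $\beta$ is a product of one primary factor of norm $p_{i}$ for each $i$. By \eqref{conj}, conjugating the $i$th factor changes $\chi_{i}(\beta)$ and leaves $\chi_{j}(\beta)$ unchanged for $j \neq i$. We may therefore choose primary factors $\varpi_{i}$ so that every $\chi_{i}$ equals $1$ at $\varpi_{1} \cdots \varpi_{s}$. The coefficient of $q^{n}$ is then
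\[
  n_{1}^{w/2} \prod_{i \in I} \left( (\varpi_{i} \omega_{i}^{a_{i}})^{w} + (\overline{\varpi}_{i} \overline{\omega}_{i}^{\, a_{i}})^{w} \right),
\]
and we divide by $n^{w/2}$.
\end{proof}

\section{A nonnegative form with small coefficients}
\label{small}

We now construct the form $H$ and determine when its coefficients are small. The \emph{degree} of a pattern $\sigma$ is the vector $\nu(\sigma) \in \Z^{r}$ with entries
\[
  \nu_{i}(\sigma) = \frac{1}{2} \Big( w \sigma_{i,0} + \sum_{j=1}^{J} \sigma_{i,j} \Big).
\]
These are integers because $w$ and $J$ are odd. Whatever signs are prescribed in column $0$, every integer vector with entries of absolute value at most $(J-w)/2$ occurs as a degree. For $Z = (Z_{1}, \ldots, Z_{r})$ we write $Z^{\nu} = \prod Z_{i}^{\nu_{i}}$.

A pattern is \emph{balanced} if its degree is zero. Negating a row of a balanced pattern gives another balanced pattern. Hence the number $b \geq 1$ of balanced patterns with $S(\sigma) = S$ is the same for all $S \subseteq I$. Define
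\[
  E = \sum_{\sigma \text{ balanced}} E_{\sigma}, \qquad
  E' = \sum_{\substack{\sigma \text{ balanced} \\ S(\sigma) = \emptyset \text{ or } I}} E_{\sigma},
\]
and
\[
  H = 2^{s+5} (E - b \Theta) + (2^{s-1} E' - b \Theta).
\]
This is an element of $\WW$ with integer coefficients, supported on admissible exponents. Its first summand will force the entries in each row to agree. Its second summand will rule out those $m$ that have too few divisors.

\begin{lemma}
\label{Hnonneg}
If $n$ is admissible, then $H[n] \geq 0$ and $E[n] \leq 2 H[n] + 2^{s} b$. If moreover $H[n] < 1$, then $m$ has exactly one divisor of each type, all of these divisors are congruent to $1$ modulo $4$, and
\[
  |\log E_{\sigma}[n]| \leq \sqrt{2H[n]} \quad \text{ for all balanced } \sigma.
\]
\end{lemma}
\begin{proof}
Consider the $b \tau(m)$ pairs $(\sigma, \delta)$ in which $\sigma$ is balanced and $\delta$ is a divisor of $m$ of type $S(\sigma)$. The map $(\sigma, \delta) \mapsto (-\sigma, m/\delta)$ permutes these pairs and changes the sign of $\lambda(\sigma, \delta)$. By \eqref{Ecoeff},
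\[
  E[n] = b \tau(m) + \Delta, \quad \text{ where } \quad
  \Delta = \sum_{(\sigma, \delta)} (\cosh \lambda(\sigma, \delta) - 1) \geq \frac{1}{2} \sum_{(\sigma, \delta)} \lambda(\sigma, \delta)^{2}.
\]
In the same way, the pairs with $\delta = 1$ or $\delta = m$ show that $E'[n] \geq 2b$. Lemma~\ref{Thetacoeff} gives $\Theta[n] \leq R(m) \leq \tau(m)$, and so
\begin{equation}
\label{Hlower}
  H[n] \geq 2^{s+5} \Delta + b (2^{s} - R(m)).
\end{equation}

Suppose first that two different divisors $\delta, \delta'$ of $m$ have the same type. Then $\delta \delta'/\gcd(\delta, \delta')^{2}$ is a divisor of $m$ that exceeds $1$ and has empty type. Let $\delta_{0}$ be the least such divisor. Any $s+1$ vectors in $\mathbb{F}_{2}^{s}$ are linearly dependent, so $\delta_{0}$ has at most $s+1$ prime factors, counted with multiplicity. Hence
\[
  \tau(m) \leq \tau(\delta_{0}) \tau(m/\delta_{0}) \leq 2^{s+1} \tau(m/\delta_{0}).
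\]
For each of the $b \tau(m/\delta_{0})$ pairs $(\sigma, \delta)$ with $\delta \mid m/\delta_{0}$, the pair $(\sigma, \delta_{0} \delta)$ also occurs in $\Delta$. The two values of $\lambda$ differ by $w \log \delta_{0} \geq \log 3 > 1$, so these two pairs together contribute at least $1/4$ to $\Delta$. No pair is used more than twice in this way. It follows that
\[
  \Delta \geq \tfrac{1}{8} b \tau(m/\delta_{0}) \geq 2^{-s-4} b \tau(m).
\]
Now \eqref{Hlower} gives $H[n] \geq 2^{s+4} \Delta + 2^{s} b > 1$, and $E[n] \leq (2^{s+4} + 1) \Delta \leq 2 H[n]$.

Suppose next that the divisors of $m$ have distinct types. Then $R(m) \leq \tau(m) \leq 2^{s}$, so \eqref{Hlower} gives $H[n] \geq \Delta \geq 0$, and $E[n] \leq H[n] + 2^{s} b$. If $H[n] < 1$, then \eqref{Hlower} forces $R(m) = \tau(m) = 2^{s}$. This means that each type occurs exactly once and that $\chi_{-4}(\delta) = 1$ for all $\delta \mid m$. The sum in \eqref{Ecoeff} then has a single term, and for balanced $\sigma$ we have $(\log E_{\sigma}[n])^{2} \leq 2 \Delta \leq 2 H[n]$.
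\end{proof}

When $H[n]$ is small, the numbers $E_{\sigma}[n]$ behave like monomials evaluated at a single point, and the first $s$ coordinates of this point are primes.

\begin{lemma}
\label{rigidity}
There are constants $\epsilon_{0} \in (0,1)$ and $C_{1} > 0$, depending only on $k$, $s$, $r$ and $J$, with the following property. If $n$ is admissible and $\epsilon = \sqrt{H[n]} < \epsilon_{0}$, then there is a point $Z \in \PP_{1} \times \cdots \times \PP_{s} \times \R_{>0}^{r-s}$ such that
\[
  \left| E_{\sigma}[n] - Z^{\nu(\sigma)} \right| \leq C_{1} \epsilon \, Z^{\nu(\sigma)} \quad \text{ for every pattern } \sigma.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{Hnonneg}, $m$ has a unique divisor $\delta_{S}$ of each type $S$. Write $\lambda(\sigma) = \lambda(\sigma, \delta_{S(\sigma)}) = \log E_{\sigma}[n]$. Then $\lambda(\sigma) = O(\epsilon)$ for balanced $\sigma$. Put
\[
  Z_{i} = \delta_{\{i\}} \text{ for } i \leq s, \qquad Z_{i} = n_{A_{i,0}} \text{ for } i > s.
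\]
For $i > s$ this gives $z_{i,0} = w \log Z_{i}$.

Fix a row $i$ and distinct columns $j, j' \geq 1$. Since $J > w$, there is a balanced pattern with $\sigma_{i,j} = -1$ and $\sigma_{i,j'} = 1$. Interchanging these two signs gives another balanced pattern and changes $\lambda$ by $z_{i,j} - z_{i,j'}$. Thus $z_{i,j} - z_{i,j'} = O(\epsilon)$.

Next let $\sigma^{*}$ be a balanced pattern whose signs in column $0$ are all $-1$, so that $\sum_{j \geq 1} \sigma^{*}_{i,j} = w$ for each $i$. Negating row $i$ replaces $\delta_{\emptyset} = 1$ by $Z_{i}$ in \eqref{Ecoeff} if $i \leq s$, and changes the sign in front of $z_{i,0}$ if $i > s$. In either case the total change in $\lambda$ is
\[
  w \log Z_{i} - \sum_{j \geq 1} \sigma^{*}_{i,j} z_{i,j} = w (\log Z_{i} - z_{i,1}) + O(\epsilon).
\]
Both patterns are balanced, so this change is $O(\epsilon)$. Therefore
\begin{equation}
\label{copies}
  z_{i,j} = \log Z_{i} + O(\epsilon) \quad \text{ for } 1 \leq i \leq r \text{ and } 1 \leq j \leq J.
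\end{equation}

Now let $\sigma$ be any pattern, and let $\sigma'$ be a balanced pattern with the same column $0$. By \eqref{Ecoeff} and \eqref{copies},
\[
  \lambda(\sigma) = \lambda(\sigma') + \frac{1}{2} \sum_{i=1}^{r} \sum_{j=1}^{J} (\sigma_{i,j} - \sigma'_{i,j}) z_{i,j}
  = \sum_{i=1}^{r} \nu_{i}(\sigma) \log Z_{i} + O(\epsilon).
\]
Exponentiating gives the stated estimate.

It remains to prove that $Z_{i} \in \PP_{i}$ for $i \in I$. Negating all the rows of $\sigma^{*}$ indexed by a set $S \subseteq I$, and using \eqref{copies}, we find that
\begin{equation}
\label{divisors}
  \log \delta_{S} = \sum_{i \in S} \log Z_{i} + O(\epsilon).
\end{equation}
The only divisor of $m$ of empty type is $1$. So $m$ is squarefree, it has exactly $s$ prime factors, and their types are nonempty. Let $c_{i}$ be the number of these primes whose type contains $i$. Then $c_{i} \geq 1$, because $m$ has type $I$. Applying \eqref{divisors} to $m$ and to each of its prime factors gives $\sum_{i \in I} (c_{i} - 1) \log Z_{i} = O(\epsilon)$. Since $Z_{i} \geq 5$, every $c_{i}$ equals $1$ if $\epsilon_{0}$ is small enough. The types of the $s$ prime factors then partition $I$, so they are the singletons. Hence $Z_{i} = \delta_{\{i\}}$ is prime, and it is congruent to $1$ modulo $4$ by Lemma~\ref{Hnonneg}.
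\end{proof}

Conversely, every tuple in $\PP_{1} \times \cdots \times \PP_{s}$ arises in this way. For $i > s$ and $c = (i,0)$, put $\YY_{i} = \{ (u_{c}^{a} {u'_{c}}^{a'})^{4} : a, a' \geq 1 \}$.

\begin{lemma}
\label{existence}
Let $Z \in \PP_{1} \times \cdots \times \PP_{s} \times \YY_{s+1} \times \cdots \times \YY_{r}$. There is a sequence of admissible integers $n$, tending to infinity, along which $H[n] \to 0$ and $E_{\sigma}[n] \to Z^{\nu(\sigma)}$ for every pattern $\sigma$.
\end{lemma}
\begin{proof}
We use the notation of Lemma~\ref{Thetacoeff}. Take $m = Z_{1} \cdots Z_{s}$, which has type $I$ and is coprime to $L$, and take $n_{A_{i,0}} = Z_{i}$ for $i > s$.

Let $\epsilon > 0$. The ideals $(\omega_{i})$ and $(\overline{\omega}_{i})$ are different, so $\omega_{i}/\overline{\omega}_{i}$ is not a root of unity and $\arg \omega_{i}$ is an irrational multiple of $\pi$. We may therefore choose $a_{i} \geq 1$ with $|\arg (\varpi_{i} \omega_{i}^{a_{i}})| < \epsilon$. With the $a_{i}$ fixed, consider a slot $c = (i,j)$ with $j \geq 1$. By Kronecker's theorem, we may choose the exponents of $u_{c}$ and $u'_{c}$ in $n$ to be multiples of $4$, larger than $1/\epsilon$, for which $|z_{c} - \log Z_{i}| < \epsilon$. These choices define an admissible $n$ for which $n_{1}$ is a fourth power.

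Now let $\epsilon \to 0$. Lemma~\ref{Thetacoeff} gives $\Theta[n] \to 2^{s}$. The only divisor of $m$ of type $S$ is $\prod_{i \in S} Z_{i}$, so \eqref{Ecoeff} gives
\[
  \log E_{\sigma}[n] = \frac{1}{2} \sum_{i=1}^{r} \Big( w \sigma_{i,0} \log Z_{i} + \sum_{j=1}^{J} \sigma_{i,j} z_{i,j} \Big) \to \sum_{i=1}^{r} \nu_{i}(\sigma) \log Z_{i}.
\]
In particular $E[n] \to 2^{s} b$ and $E'[n] \to 2b$, and hence $H[n] \to 0$.
\end{proof}

\section{Encoding polynomial inequalities}
\label{encoding}

In this section, we translate an arbitrary polynomial inequality in prime variables into the nonnegativity of a modular form. We then deduce Theorems~\ref{universal} and~\ref{undecidable}.

\begin{prop}
\label{transfer}
Let $P_{0}, \ldots, P_{h} \in \Z[X_{1}, \ldots, X_{s}]$ and $T > 0$. There are $f_{0}, \ldots, f_{h} \in \WW$ with integer coefficients such that the following holds for all $t \in \R^{h}$, where
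\[
  P^{(t)} = P_{0} + t_{1} P_{1} + \cdots + t_{h} P_{h}, \qquad f^{(t)} = f_{0} + t_{1} f_{1} + \cdots + t_{h} f_{h}.
\]
\begin{enumerate}
\item[(a)] The constant term of $f^{(t)}$ is $1$.
\item[(b)] If $t \in [-T,T]^{h}$ and $P^{(t)} \geq 0$ on $\PP_{1} \times \cdots \times \PP_{s}$, then every coefficient of $f^{(t)}$ is positive.
\item[(c)] If $P^{(t)}$ is negative at some point of $\PP_{1} \times \cdots \times \PP_{s}$, then $f^{(t)}$ has infinitely many negative coefficients.
\end{enumerate}
\end{prop}
\begin{proof}
A multiple of $E_{\sigma}$ can safely be subtracted from a large multiple of $H$ only when $E_{\sigma}[n]$ is controlled by $E[n]$. For this reason we first move all the negative signs onto auxiliary variables that are at most $1$.

Let $X^{\gamma_{1}}, \ldots, X^{\gamma_{g}}$, with $g \geq 1$, be distinct monomials that include all those occurring in $P_{0}, \ldots, P_{h}$. Let $\kappa$ be a positive integer that bounds the absolute values of the coefficients of $P^{(t)}$ for all $t \in [-T,T]^{h}$. Take $r = s + 1 + g$, and put
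\[
  X_{i} = Z_{i} \text{ for } 1 \leq i \leq s, \qquad y_{a} = Z_{s+1+a}^{-w} \text{ for } 0 \leq a \leq g.
\]
Define Laurent polynomials in $Z_{1}, \ldots, Z_{r}$ by
\[
  \Phi^{(t)} = y_{0} \Big( P^{(t)}(X) + \kappa \sum_{a=1}^{g} X^{\gamma_{a}} \Big) + \kappa \sum_{a=1}^{g} \frac{y_{a}^{2}}{y_{0} X^{\gamma_{a}}}, \qquad
  \Psi = 2 \kappa \sum_{a=1}^{g} y_{a}.
\]
The coefficients of $\Phi^{(t)}$ are nonnegative for $t \in [-T,T]^{h}$, and for all $t$ we have the identity
\begin{equation}
\label{keyeq}
  \Phi^{(t)} - \Psi = y_{0} \left( P^{(t)}(X) + \kappa \sum_{a=1}^{g} X^{\gamma_{a}} \Big( \frac{y_{a}}{y_{0} X^{\gamma_{a}}} - 1 \Big)^{2} \right).
\end{equation}

Only finitely many monomials $Z^{\nu}$ occur in $\Psi$, in $\Psi^{2}$, or in some $\Phi^{(t)}$. Take the odd integer $J > w$ so large that each such $\nu$ is the degree of a pattern, and choose one pattern $\sigma(\nu)$ of that degree. For the monomial $y_{a}$ we make a specific choice. We start from a balanced pattern with sign $+1$ in the slot $c = (s+1+a, 0)$, and change that sign to $-1$. This gives the correct degree. Since $z_{c} \geq 0$, equation \eqref{Ecoeff} shows that the resulting pattern $\sigma$ satisfies $E_{\sigma}[n] \leq E[n]$ for all admissible $n$.

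Let $\EE$ be the linear map that sends $Z^{\nu}$ to $E_{\sigma(\nu)}$. By the last inequality and Lemma~\ref{Hnonneg}, there is a constant $C_{2} > 0$ such that
\begin{equation}
\label{dominated}
  \EE(\Psi)[n] \leq C_{2} (H[n] + 1) \quad \text{ for all admissible } n.
\end{equation}
Let $\epsilon_{0}$ and $C_{1}$ be as in Lemma~\ref{rigidity}, with $\epsilon_{0}$ decreased if necessary so that $C_{1} \epsilon_{0} \leq 1/2$. Choose an integer
\[
  C_{3} > \max \{ 4 C_{1}^{2}, \ C_{2} (1 + \epsilon_{0}^{-2}) \},
\]
and define
\[
  f^{(t)} = F + C_{3} H + \EE(\Phi^{(t)}) + \EE(\Psi^{2}) - \EE(\Psi).
\]
This is an affine function of $t$. By Lemma~\ref{modular}, it has the required shape, with $f_{0}, \ldots, f_{h} \in \WW$ having integer coefficients. If $n$ is not admissible, then the $n$th coefficient of $f^{(t)}$ is that of $\theta^{2k}$, which is positive and equals $1$ for $n = 0$. This proves (a), and from now on we consider only admissible $n$.

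Assume the hypotheses of (b), and put $\epsilon = \sqrt{H[n]}$. The series $\EE(\Phi^{(t)})$ and $\EE(\Psi^{2})$ have nonnegative coefficients. If $\epsilon \geq \epsilon_{0}$, then \eqref{dominated} gives
\[
  f^{(t)}[n] \geq C_{3} \epsilon^{2} - C_{2} (\epsilon^{2} + 1) > 0.
\]
If $\epsilon < \epsilon_{0}$, evaluate $\Phi^{(t)}$ and $\Psi$ at the point $Z$ supplied by Lemma~\ref{rigidity}. At this point $P^{(t)}(X) \geq 0$, so \eqref{keyeq} gives $\Phi^{(t)} \geq \Psi > 0$. Applying the lemma to each monomial, we obtain
\begin{align*}
  f^{(t)}[n] &\geq C_{3} \epsilon^{2} + (1 - C_{1} \epsilon)(\Phi^{(t)} + \Psi^{2}) - (1 + C_{1} \epsilon) \Psi\\
  &\geq 4 C_{1}^{2} \epsilon^{2} - 2 C_{1} \epsilon \Psi + \tfrac{1}{2} \Psi^{2}\\
  &= \left( 2 C_{1} \epsilon - \tfrac{1}{2} \Psi \right)^{2} + \tfrac{1}{4} \Psi^{2} > 0.
\end{align*}
This proves (b).

For (c), fix $X \in \PP_{1} \times \cdots \times \PP_{s}$ with $P^{(t)}(X) < 0$. Let $Z_{s+1}$ tend to infinity in $\YY_{s+1}$, so that $y_{0} \to 0$. The quotient of consecutive elements of each $\YY_{i}$ tends to $1$, so for $1 \leq a \leq g$ we may choose $Z_{s+1+a} \in \YY_{s+1+a}$ with $y_{a}/(y_{0} X^{\gamma_{a}}) \to 1$. Then $\Psi^{2} = O(y_{0}^{2})$, and \eqref{keyeq} gives
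\[
  (\Phi^{(t)} + \Psi^{2} - \Psi)/y_{0} \to P^{(t)}(X) < 0.
\]
Fix one of these points $Z$ at which $\Phi^{(t)} + \Psi^{2} - \Psi$ is negative. Along the sequence given by Lemma~\ref{existence}, $f^{(t)}[n]$ converges to this negative number.
\end{proof}

We can now prove the first two theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{universal}]
Suppose that $K$ is described by forms $f_{0}, \ldots, f_{h}$ as in the statement. The vector of their $n$th coefficients is a computable function of $n$ (see \cite{Stein}), so $K$ is effectively closed.

Conversely, suppose that $K$ is given by \eqref{Kdef}, and choose a positive integer $T$ with $K \subseteq [-T,T]^{h}$. Let $P(v,x)$ be the polynomial attached to $\mathcal{R}$ by Theorem~\ref{DPRM}, and consider
\begin{equation}
\label{testpoly}
  v_{0} + v_{1} t_{1} + \cdots + v_{h} t_{h} + T \, P(v,x)^{2} \, (v_{0}^{2} + \cdots + v_{h}^{2})
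\end{equation}
as a function of $(v,x) \in \Z^{h+1+h'}$.

Let $t \in K$. If $P(v,x) = 0$, then $v \in \mathcal{R}$ and \eqref{testpoly} is nonnegative. If $P(v,x) \neq 0$, then \eqref{testpoly} is at least $T \sum_{j} (v_{j}^{2} - |v_{j}|) \geq 0$. On the other hand, if $t \notin K$, then $t$ violates the inequality attached to some $v \in \mathcal{R}$, and \eqref{testpoly} is negative for any $x$ with $P(v,x) = 0$.

Take $s = 4(h+1+h')$, and replace the $a$th coordinate of $(v,x)$ by
\[
  (X_{4a-3} + X_{4a-2} + X_{4a-1} - 3 X_{4a})/4.
\]
After multiplication by a power of $4$, the expression \eqref{testpoly} becomes a family $P^{(t)}$ as in Proposition~\ref{transfer}. By Lemma~\ref{onto}, the substitution maps $\PP_{1} \times \cdots \times \PP_{s}$ onto $\Z^{h+1+h'}$. So part (b) of the proposition applies when $t \in K$, and part (c) applies when $t \notin K$. The forms $f_{0}, \ldots, f_{h}$ lie in $\WW$, and hence in $M_{k}(\Gamma_{1}(N))$ for some $N$.
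\end{proof}

\begin{proof}[Proof of Theorem~\ref{undecidable}]
Apply Theorem~\ref{universal} to the effectively closed set
\[
  K = \{ t \in [0,1]^{2} : 2 - 4a t_{1} + (2a^{2} - 1) t_{2} \geq 0 \text{ for all } a \in W \}.
\]
At the point $t = (1/j, 1/j^{2})$, the inequality attached to $a$ says that $2(j-a)^{2} \geq 1$. This point therefore lies in $K$ if and only if $j \notin W$, and we multiply the corresponding form by $j^{2}$. For the last assertion, take $W$ to be recursively enumerable but not decidable.
\end{proof}

\section{Theta series}
\label{theta}

To prove Theorem~\ref{quadratic}, we show that for a suitable $D$ every element of $\WW$ is a linear combination of theta series. This is a weak form of the basis problem, since we place no restriction on the levels of the quadratic forms. As in \cite{BorisovGunnells, DicksonNeururer}, we reach cusp forms by applying the Rankin--Selberg method to a product of two Eisenstein series.

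Let $\TT_{j}$ be the complex span of the series $\theta_{Q}$, where $Q$ runs over all positive-definite integer-valued quadratic forms in $2j$ variables. Taking orthogonal sums shows that $\TT_{j} \TT_{j'} \subseteq \TT_{j+j'}$.

\begin{lemma}
\label{stable}
The space $\TT_{j}$ is stable under $V_{M}$, $U_{M}$ and real twists.
\end{lemma}
\begin{proof}
First, $\theta_{Q} | V_{M} = \theta_{MQ}$. For a cyclic subgroup $C$ of $(\Z/M\Z)^{2j}$, let $\Lambda_{C}$ be its preimage in $\Z^{2j}$. Let $\vartheta_{C}$ be the sum of $q^{Q(\vec{x})}$ over those $\vec{x}$ whose reduction generates $C$. By M\"obius inversion, $\vartheta_{C}$ is a linear combination of the theta series of the restrictions of $Q$ to the lattices $\Lambda_{C'}$ with $C' \subseteq C$.

If $\psi$ is a real character modulo $M$, then $\psi(Q(\vec{x}))$ depends only on the subgroup generated by $\vec{x}$. Hence $\theta_{Q} \otimes \psi$ is a linear combination of the $\vartheta_{C}$. Whether $M$ divides $Q(\vec{x})$ also depends only on this subgroup $C$. When it does, $Q/M$ is integer-valued on $\Lambda_{C}$, so $\vartheta_{C}(z/M) \in \TT_{j}$. The sum of these series is $\theta_{Q} | U_{M}$.
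\end{proof}

\begin{lemma}
\label{extract}
Let $N$ be a power of $D$ with $N > 1$, and let $\vartheta \in \TT_{k} \cap M_{k}(\Gamma_{0}(N), \chi)$. Decompose $\vartheta$ according to the simultaneous eigenspaces of the $T_{n}$ with $(n,D) = 1$. If the component with eigenvalues $a(n)$ is nonzero, then $\sum_{(n,D) = 1} a(n) q^{n} \in \TT_{k}$.
\end{lemma}
\begin{proof}
For $p \nmid D$, the operator $T_{p} = U_{p} + \chi(p) p^{w} V_{p}$ preserves $\TT_{k}$ by Lemma~\ref{stable}. The component $\vartheta' = \sum c(n) q^{n}$ is obtained from $\vartheta$ by a polynomial in these operators, so it lies in $\TT_{k}$. If $M$ is composed of primes dividing $D$ and $(n,D) = 1$, then $c(Mn) = c(M) a(n)$. Since $\vartheta'$ is not constant, $c(M) \neq 0$ for some such $M$. The required series is $c(M)^{-1} (\vartheta' | U_{M}) \otimes \mathbf{1}_{D}$.
\end{proof}

In weight $2$ we will need a theorem of Friedberg and Hoffstein \cite[Theorem A]{FriedbergHoffstein}: a cuspidal automorphic representation of ${\rm GL}_{2}$ that is not self-contragredient has a quadratic twist whose central $L$-value is nonzero. In particular, this applies to any newform that has a nonreal coefficient at a prime not dividing its level. We write $L(f,x)$ for the analytic continuation of $\sum a(n) n^{-x}$.

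\begin{prop}
\label{span}
For every $s$, the integer $D$ can be chosen so that $\WW \subseteq \TT_{k}$.
\end{prop}
\begin{proof}
We first find, for each $S \subseteq I$, a real character $\psi_{S}$ with
\begin{equation}
\label{nonvanishing}
  L(\Theta_{S} \otimes \psi_{S}, w) \neq 0.
\end{equation}
This is a Hecke $L$-value, and each of its Euler factors has the form $(1 - \zeta)^{-1}$ with $|\zeta| < 1$. So \eqref{nonvanishing} does not depend on $D$, and we may replace $\Theta_{S}$ by the associated newform. If $k \geq 4$, then $w > w/2 + 1$, the Euler product converges absolutely, and $\psi_{S} = 1$ works. If $k = 2$ and $S = \emptyset$, then the newform is $\eta(4z)^{2} \eta(8z)^{2}$. This is positive on the imaginary axis, so its Mellin transform is positive and again $\psi_{S} = 1$ works. If $k = 2$ and $i \in S$, then by \eqref{conj} the coefficient of $\Theta_{S}$ at a prime $p = \varpi \overline{\varpi} \in \PP_{i}$ is $\pm(\varpi - \overline{\varpi})$. This is not real, so the theorem of Friedberg and Hoffstein provides $\psi_{S}$.

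Let $D$ be divisible by $4 \ell_{I}$ and by the moduli of all the $\psi_{S}$, and let $N$ be a sufficiently large power of $D$. By Lemma~\ref{stable}, it suffices to show that $G_{S}$ and $\Theta_{S}$ lie in $\TT_{k}$.

The theta series of $x_{1}^{2} + \cdots + x_{2k-1}^{2} + \ell_{S} x_{2k}^{2}$ lies in $M_{k}(\Gamma_{0}(N), \chi_{S})$. One of its eigencomponents has a nonzero constant term. Comparing constant terms shows that the eigenvalues of this component are $\sum_{d \mid n} \chi_{S}(d) d^{w}$. Applying Lemma~\ref{extract} and then twisting by $\chi_{S}$, we find that $G_{S} \in \TT_{k}$.

To treat $\Theta_{S}$, let $\varphi = \chi_{-4} \chi_{S}$, which is the character of the quadratic field of discriminant $-4 \ell_{S}$. By Dirichlet's formula, the total number of representations of $n \geq 1$ by the reduced binary forms of this discriminant is a constant multiple of $\sum_{d \mid n} \varphi(d)$. Hence
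\[
  g_{1}(z) = \sum_{(n,D) = 1} \psi_{S}(n) \Big( \sum_{d \mid n} \varphi(d) \Big) q^{n} \in \TT_{1} \cap M_{1}(\Gamma_{0}(N), \varphi).
\]
Next let $g_{2} \in M_{w}(\Gamma_{0}(N), \chi_{-4})$ be the value at $x = 0$, defined by analytic continuation when $w = 1$, of the Eisenstein series
\[
  \sum_{\substack{c, d \in \Z \\ (d,N) = 1}} \frac{\chi_{-4}(d)}{(cNz + d)^{w} \, |cNz + d|^{2x}}.
\]
Let $g_{3} \in M_{w}(\Gamma_{1}(4))$ be defined in the same way with $4$ in place of $N$. M\"obius inversion gives
\[
  g_{2} = \sum_{a \mid N, \ a \text{ odd}} \mu(a) \chi_{-4}(a) a^{-w} \, g_{3} | V_{N/(4a)}.
\]
The ring of modular forms of integral weight for $\Gamma_{1}(4)$ is generated by $\theta^{2}$ and $\theta^{4} + 16 \sum_{n \text{ odd}} \sigma_{1}(n) q^{n}$ (see \cite[Chapter IV, \S 1]{Koblitz}). The second generator is the theta series of the norm form of the Hurwitz quaternions. So $g_{3}$ and $g_{2}$ lie in $\TT_{w}$, and
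\[
  g_{1} g_{2} \in \TT_{k} \cap M_{k}(\Gamma_{0}(N), \chi_{S}).
\]

Write $\Theta_{S} = \sum a(n) q^{n}$. Equation \eqref{conj} gives $\overline{a(n)} = \chi_{S}(n) a(n)$. This equals $\varphi(n) a(n)$, since $a(n) = 0$ unless $n \equiv 1 \pmod{4}$. The Rankin--Selberg unfolding (see \cite{Shimura}) now gives, with $z = \xi + \ii y$,
\begin{align*}
  \int_{\Gamma_{0}(N) \backslash \mathbb{H}} g_{1} g_{2} \, \overline{\Theta_{S}} \, y^{k-2} \, d\xi \, dy
  &= \frac{2 \Gamma(w)}{(4 \pi)^{w}} \, L(\Theta_{S} \otimes \psi_{S} \varphi, w) \, L(\Theta_{S} \otimes \psi_{S}, w)\\
  &= \frac{2 \Gamma(w)}{(4 \pi)^{w}} \, |L(\Theta_{S} \otimes \psi_{S}, w)|^{2}.
\end{align*}
No extra factors arise at the primes dividing $N$, because $g_{1}$ and $\Theta_{S}$ are supported on exponents coprime to $N$. By \eqref{nonvanishing}, the form $g_{1} g_{2}$ is not orthogonal to $\Theta_{S}$. It therefore has a nonzero component with the same eigenvalues as $\Theta_{S}$, and Lemma~\ref{extract} shows that $\Theta_{S} \in \TT_{k}$.
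\end{proof}

\begin{proof}[Proof of Theorem~\ref{quadratic}]
In the proof of Theorem~\ref{universal}, the integer $s$ is determined before $D$ is chosen, and any multiple of $4 \ell_{I}$ may serve as $D$. Choose $D$ as in Proposition~\ref{span}. Then $f_{0}, \ldots, f_{h}$ are complex linear combinations of finitely many theta series $\theta_{Q_{1}}, \ldots, \theta_{Q_{g}}$. All of these series have integer coefficients, so the combinations may be taken to be rational.

Now apply Theorem~\ref{undecidable} with $k = 2$ and with $W$ undecidable. From $j$ we can compute integers $c_{1}, \ldots, c_{g}$ for which $\sum c_{a} \theta_{Q_{a}}$ is a positive multiple of $j^{2} f_{0} + j f_{1} + f_{2}$. The inequality $\sum c_{a} r_{Q_{a}}(n) \geq 0$ holds for all $n$ if and only if $j \notin W$.
\end{proof}

\end{document}
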